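\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{protocol}{Protocol}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mal}{\mathrm{mal}}

\begin{document}

\title{The Oblivious Transfer Capacity of Wiretapped Erasure Channels:
Malicious Users, General Wiretaps and Correlated Erasures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mishra, Dey, Prabhakaran and Diggavi determined the 2-private and 1-private
oblivious transfer capacities of a wiretapped erasure channel. They assumed
that the users follow the protocol, that the eavesdropper also has an erasure
channel, and that the two erasure patterns are independent. We remove the
first two assumptions: we find both capacities for every discrete memoryless
wiretap and every erasure probability, and achieve them against malicious
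users. We then study the third. For arbitrarily correlated erasures of
$r$-bit packets, we determine the 1-private capacity to within a factor $9/8$,
and to within one bit per channel use whatever the value of $r$. For
2-privacy, independence is necessary: on the binary channel any correlation
lowers the capacity, by an amount that does not vanish with the correlation.
\end{abstract}

\section{Introduction}

Two parties who distrust each other cannot securely compute general functions
by noiseless discussion alone. They can if they have oblivious transfer
(OT)~\cite{Kilian}, and OT can be built from a noisy channel~\cite{CK}. In
1-of-2 string OT, Bob receives one of Alice's two strings. The other string
stays hidden from him, and his choice stays hidden from her. The number of
bits that can be transferred in this way per channel use is the OT
capacity~\cite{NW}. Ahlswede and Csisz\'ar~\cite{AC} found it for the binary
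erasure channel (BEC) with honest-but-curious users. Their rates were later
attained against malicious users~\cite{PDMN,DN}.

Mishra, Dey, Prabhakaran and Diggavi~\cite{MDPD14} added an eavesdropper, Eve,
who may collude with one of the users (2-privacy) or acts alone (1-privacy).
For honest-but-curious users, a BEC($\epsilon$) to Bob and an independent
BEC($\epsilon_2$) to Eve, they proved
\begin{equation}\label{eq:old}
C_{2P}=\epsilon_2\min\{\epsilon,1-\epsilon\},\qquad
C_{1P}=\min\{\epsilon,\ \epsilon_2/2,\ \epsilon_2(1-\epsilon)\}.
\end{equation}
In \cite[Theorem 3]{MDPD17} they attained $C_{2P}$ against malicious users for
$\epsilon\le 1/2$, but only $\epsilon\,C_{2P}$ for $\epsilon>1/2$. They also
remarked that the protocols of \cite{PDMN,DN} can be adapted to 1-privacy.
Pei, Kang and Liu~\cite{PKL} studied correlated erasures, under 1-privacy and
with honest-but-curious users. They found the capacity when the correlation is
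nonnegative, and gave upper and lower bounds when it is negative.

This paper has three results. Theorem~\ref{thm:ind} extends \eqref{eq:old} to
an arbitrary channel to Eve and to malicious users. In particular it closes
the gap left in \cite{MDPD17}. Theorem~\ref{thm:1p} gives new converses for
negatively correlated erasures. They reduce the largest ratio between the
1-private bounds from $2$ to $9/8$, and are asymptotically tight for long
packets. Theorem~\ref{thm:2p} shows that the 2-private upper bound of
\cite{MDPD14} is attained only for independent erasures, and that $C_{2P}$ is
discontinuous there. We do not obtain the exact value of $C_{2P}$ for
correlated erasures, nor that of $C_{1P}$ for all negative correlations at a
fixed packet length.

Section~\ref{sec:def} sets up the problem and states the theorems.
Section~\ref{sec:ach} presents one protocol that yields all the lower bounds.
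Section~\ref{sec:conv} proves the upper bounds. Two supporting lemmas are
proved in the appendices.

\section{Problem Definition and Statement of Results}\label{sec:def}

Alice holds $m$-bit strings $K_0,K_1$ and Bob holds a bit $C$; the three are
independent and uniform. Alice can use a memoryless broadcast channel with
finite alphabets. On input $x\in\mathcal X$, Bob's output is an erasure $\bot$
with probability $\epsilon\in(0,1)$, and is $x$ otherwise. Eve's output has
law $W_1(\cdot|x)$ if Bob receives the symbol and $W_0(\cdot|x)$ if he does
not.

An $(m,n)$ protocol uses this channel $n$ times. Before, between and after
these uses, Alice and Bob exchange finitely many discrete messages on a
noiseless public channel, which Eve hears. Each transmission may depend on the
sender's input, private randomness and past observations, and a user may
abort. We write $X,Y,Z$ for the length-$n$ sequences of Alice, Bob and Eve,
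and $F$ for the public transcript. The views $V_A,V_B$ comprise all that Alice
and Bob, respectively, hold at the end, and $V_E=(Z,F)$. Bob computes an
estimate $\hat K$ from $V_B$. Logarithms are binary, $h$ is the binary entropy
function, and $\bar c=c\oplus1$.

\begin{definition}[\cite{MDPD14}]
A rate $R$ is \emph{achievable with 2-privacy} if there are $(m,n)$ protocols
with $m/n\to R$ for which
\begin{align}
P[\hat K\ne K_C]&\to0,\label{eq:c1}\\
I(K_{\bar C};V_B,V_E)&\to0,\label{eq:c2}\\
I(C;V_A,V_E)&\to0,\label{eq:c3}\\
I(K_0,K_1,C;V_E)&\to0.\label{eq:c4}
\end{align}
For \emph{1-privacy}, $V_E$ is deleted from \eqref{eq:c2} and \eqref{eq:c3}.
The suprema of these rates are $C_{2P}$ and $C_{1P}$.
\end{definition}

\begin{definition}
The rate is achievable \emph{against malicious users} if the following also
hold, uniformly over cheating strategies. Here $V^*$ is the cheater's view.
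Under 2-privacy the cheater sees Eve's outputs as they arrive.
\begin{itemize}
\item[(M1)] If Bob is honest, then $I(C;V^*)\to0$.
\item[(M2)] If Alice is honest, the execution determines a bit $C^*$,
independent of $(K_0,K_1)$, with
$I(K_{\bar C^*};V^*,C^*,K_{C^*})\to0$.
\end{itemize}
The corresponding capacities are $C^{\mal}_{2P}\le C_{2P}$ and
$C^{\mal}_{1P}\le C_{1P}$.
\end{definition}

Condition (M2) makes precise the requirement of \cite{MDPD17} that one of the
two strings remain hidden. Its index must be allowed to depend on the
execution, since it does so even for an honest Bob.

\begin{theorem}\label{thm:ind}
Let $W_0=W_1$ be any channel. For every $\epsilon\in(0,1)$,
\begin{align*}
C^{\mal}_{2P}=C_{2P}&=\min\{\epsilon,1-\epsilon\}\,\max_{p}H(X_1|Z_1),\\
C^{\mal}_{1P}=C_{1P}&=\max_{p}\min\Big\{\epsilon H(X_1),\
\tfrac12H(X_1|Z_1),\ (1-\epsilon)H(X_1|Z_1)\Big\},
\end{align*}
where $p$ ranges over the laws of a single input $X_1$. In particular,
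\eqref{eq:old} holds against malicious users for all $\epsilon,\epsilon_2$.
\end{theorem}

In the \emph{correlated erasure channel}, $\mathcal X=\{0,1\}^r$, and
$W_1,W_0$ are erasure channels with erasure probabilities $\alpha>0$ and
$\beta$, respectively. The erasures are independent if $\alpha=\beta$ and
negatively correlated if $\beta<\alpha$. Put
\[
a=\alpha(1-\epsilon),\qquad d=\beta\epsilon,\qquad
R^*=\min\Big\{\epsilon,\ \frac{a+d}{2},\
\frac{\alpha a}{\max\{\alpha,2\alpha-\beta\}}\Big\}.
\]
Thus $a$ is the probability that only Bob receives a symbol, and $d$ is the
probability that nobody does.

\begin{theorem}\label{thm:1p}
For every correlated erasure channel,
\[
rR^*\le C^{\mal}_{1P}\le C_{1P}\le
\min\Big\{rR^*+h(\epsilon),\ \tfrac98\,rR^*\Big\}.
\]
\end{theorem}

For honest-but-curious users, the lower bound amounts to optimizing the scheme
behind \cite[Theorem 3]{PKL}, and we do not claim it as new. The upper bound
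of \cite{PKL}, for $r=1$, is $\min\{\epsilon,a,(a+d)/2\}$. Its ratio to $R^*$
can be arbitrarily close to $2$.

For 2-privacy and $r=1$, the general converse of \cite{MDPD14} reads
$C_{2P}\le\min\{a,d\}$. By \eqref{eq:old} it is tight when $\alpha=\beta$.

\begin{theorem}\label{thm:2p}
There is a continuous function $\Delta:(0,1)\to(0,1)$ such that, for $r=1$,
$\beta>0$ and $\alpha\ne\beta$,
\[
C_{2P}\le\min\Big\{a-\Delta(a),\ \ d-\frac{d^4}{2(a+d)^3}\Big\}.
\]
Hence, for $\alpha,\beta>0$, we have $C_{2P}=\min\{a,d\}$ if and only if
$\alpha=\beta$, and $C_{2P}$ is discontinuous at every such channel.
\end{theorem}

For example, let $\epsilon=1/2$ and $\beta=1$. If $\alpha=1$, Eve receives
nothing and $C_{2P}=1/2$. If she overhears any positive fraction of the
symbols that reach Bob, then $C_{2P}\le15/32$.

\section{Proof of Achievability}\label{sec:ach}

In the schemes of \cite{AC,MDPD14}, Bob names a good set of received positions
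and a bad set of erased positions, in an order that encodes his choice. Alice
derives a key from each set. When $\epsilon>1/2$, some positions belong to
neither set. A cheating Bob who sees $Z$ can try to leave out the positions
that Eve also missed, and to fill the bad set with symbols that she received.
(In the terminology of \cite{KMS}, his channel is elastic.) The remedy in
\cite{MDPD17} is to force one set to be random. The two sets then overlap,
which costs the factor $\epsilon$.

We force the bad set to be random \emph{within the complement of the good
set}. Bob groups the positions into long blocks and commits to a set $G$ of
blocks. Alice then picks a random bijection $\phi$ of sets of blocks, and Bob
must use the pair $(G,\phi(G))$ or $(\phi^{-1}(G),G)$. Since the blocks are
long, the commitments use only $o(n)$ symbols. Many instances are run in
parallel, and a few are audited.

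Several ingredients are borrowed. Committing before a coin toss is the
standard way to enforce honest behaviour~\cite{GMW}. Our commitments follow
\cite{NOVY}, and the audit adapts the test of Cr\'epeau and
Savvides~\cite{CS}. Overlapping sets, and the one-bit key that hides $C$ from
Eve, are from \cite{PKL}.

We use \emph{interactive hashing} of a string $w\in\{0,1\}^\nu$ held by Bob.
Alice draws $\nu-1$ linearly independent vectors uniformly at random and sends
them one at a time. Bob answers each with its inner product with $w$ modulo 2.
The \emph{outputs} are the two solutions of the resulting linear system.
Either output, used as the input, gives the same transcript.

\begin{lemma}[\cite{CCMS}]\label{lem:ih}
For every fixed $\mathcal G\subseteq\{0,1\}^\nu$ and every strategy of Bob,
both outputs lie in $\mathcal G$ with probability at most
$16|\mathcal G|2^{-\nu}$.
\end{lemma}

\subsection{The protocol}

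Fix an input law $p$, and let $H_j$ be the value of $H(X_1|Z_1)$ over the
channel $W_j$. For 1-privacy put $H_*=H(X_1)$. For 2-privacy assume
$W_0=W_1$, and put $H_*=H_0$. Fix $0<g\le\min\{\epsilon,1-\epsilon\}$ and a
rate
\begin{equation}\label{eq:rate}
0<R<\min\Big\{gH_*,\ (1-\epsilon)H_1,\ (1-\epsilon-g)H_1+gH_0,\
\frac{(1-\epsilon)H_1+gH_0}{2}\Big\}.
\end{equation}
Let $m=\lfloor nR\rfloor$, and let $\delta>0$ be small compared with the slack
in \eqref{eq:rate}. Choose positive integers $M,s,\gamma$ with
\[
1-\epsilon-\delta<s/M<1-\epsilon,\qquad g-\delta<\gamma/M\le g,\qquad
\gamma\le\min\{s,M-s\}.
\]
Let $\Phi$ be the set of permutations $\phi$ of the $s$-subsets of
$[M]=\{1,\dots,M\}$ that satisfy $|\phi(G)\setminus G|=\gamma$ for all $G$.
These are the perfect matchings of a regular bipartite graph, so
$\Phi\neq\emptyset$. Also $\Phi$ is closed under inversion and under
relabelling of $[M]$. So for uniform $\phi\in\Phi$ and $i\notin G$,
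\begin{equation}\label{eq:phi}
P[i\in\phi(G)]=P[i\in\phi^{-1}(G)]=\frac{\gamma}{M-s}
\ge\frac{g-\delta}{\epsilon+\delta}.
\end{equation}

Let $k$ be the largest power of two not exceeding $n^{1/6}$, and let $t=k^2$.
A quantity is \emph{negligible} if it is $2^{-\Omega(k)}$. Reserve $Mt+1$
\emph{small batches} of positions, each consisting of $k$ groups of $k$
positions. A string $w\in[k]^k$, regarded as $k\log k$ bits, selects one
position from each group of a small batch. The \emph{main batch} has
$N=tM\ell$ further positions, with $\ell$ as large as possible, so
$N=n-o(n)$. There are $t$ \emph{instances} $\tau\in[k]^2$, and a string
$v\in[k]^k$ selects the instances $(i,v(i))$.

\begin{protocol}\label{prot}
A user who receives a malformed message aborts.
\begin{enumerate}
\item \textbf{Alice} sends $n$ i.i.d.\ symbols with law $p$. \textbf{Bob}
aborts if a group is entirely erased, or if fewer than $ts\ell$ symbols of the
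main batch arrive.

\item \textbf{Bob} draws independent uniform $s$-sets $G_\tau\subset[M]$. He
announces an arrangement of the main batch into $t$ instances, each with $M$
blocks of $\ell$ positions. It is uniform among the arrangements in which, for
every $\tau$, the blocks in $G_\tau$ contain no erasure.

He then commits to each of the $M$ indicator bits of each $G_\tau$, using a
new small batch each time. To commit to $b$, he picks a random received
position in each group and applies interactive hashing to the resulting string
$w$. If the outputs are $w_0<w_1$ and $w=w_\iota$, he sends $b\oplus\iota$. To
open the commitment later, he reveals $b$ and the symbols selected by
$w_\iota$.

\item \textbf{Alice} sends independent uniform $\phi_\tau\in\Phi$.

\item \textbf{Bob} draws a uniform bit $D$ and a uniform $v\in[k]^k$. He sets
$c_\tau=\bar D$ if $v$ selects $\tau$, and $c_\tau=D$ otherwise. For each
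$\tau$ he sends the pair determined by
\[
L_{\tau,1}=\phi_\tau(L_{\tau,0}),\qquad L_{\tau,c_\tau}=G_\tau.
\]

\item \textbf{Bob} applies interactive hashing to $v$, and publicly labels the
outputs $v_0,v_1$ so that $v_{\bar D}=v$. For each $i$ with
$v_0(i)\ne v_1(i)$ and each $j\in\{0,1\}$, the instance $\tau=(i,v_j(i))$ is
\emph{audited with label $j$}. In one message, Bob opens the commitments of
all audited instances and reveals the symbols in their blocks $G_\tau$.
\textbf{Alice} aborts unless every opened set equals the corresponding
$L_{\tau,j}$, all revealed symbols are correct, and $v_0,v_1$ agree in at most
$\delta k/2$ coordinates.

\item \textbf{Bob} announces a received position from each group of the last
small batch, and a uniformly random Boolean function of those $k$ symbols. Let
$\kappa$ be its value. He sends $e=C\oplus D\oplus\kappa$.

\item Let $A_j$ be the set of positions in the blocks $L_{\tau,j}$ of
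unaudited instances. \textbf{Alice} draws independent uniformly random
functions $f_0,f_1$ with values in $\{0,1\}^m$, and forms the keys
$\Lambda_j=f_j(X_{A_j})$. For $j=0,1$ she sends $f_j$ and
$K_{j\oplus e\oplus\kappa}\oplus\Lambda_j$. \textbf{Bob} decrypts the string
with $j=D$.
\end{enumerate}
\end{protocol}

\begin{lemma}\label{lem:ach}
Every $R$ satisfying \eqref{eq:rate} is achievable against malicious users.
\end{lemma}

\begin{IEEEproof}
Constants in $O(\delta)$ depend only on the channel and on $p$. The secrets
have $O(n)$ bits, so a negligible total variation distance from independence
implies vanishing mutual information.

\emph{1) Correctness.} Bob aborts in Step 1 with negligible probability. An
instance audited with label $j$ has $c_\tau=j$, so all openings are accepted.
The difference $v_0\oplus v_1$ is a uniform nonzero string, so $v_0,v_1$ agree
in more than $\delta k/2$ coordinates with probability at most
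$2^{k+1}k^{-\delta k/2}$. Finally, Bob knows $X_{A_D}$, because an unaudited
instance has $L_{\tau,D}=G_\tau$ unless it is selected by both $v_0$ and
$v_1$. \emph{We adopt the convention that instances selected by both strings
are also omitted from $A_0$ and $A_1$.} Then Bob obtains
$K_{D\oplus e\oplus\kappa}=K_C$, which proves \eqref{eq:c1}. At most $2k$
instances are omitted in all, and they contain $o(n)$ positions.

\emph{2) Malicious Alice.} Bob's erasure pattern is independent of all that
the cheater knows at the end of the transmissions. For 2-privacy this uses
$W_0=W_1$. Fix that knowledge and her randomness, and suppose that Bob does
not abort in Step 1. By symmetry among positions, the arrangement, the sets
$G_\tau$, the strings $w$, and $v,D$ are independent and uniform. They are
also independent of $C$ and of the last small batch. Bob only reveals symbols
that Alice sent, so these variables determine the transcript of Steps 2--5.

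Given values for which Step 5 is completed, change them as follows. Flip $D$
and replace $v$ by the other output. Recompute the bits $c_\tau$ and put
$G_\tau=L_{\tau,c_\tau}$. For every committed bit that has changed, replace
$w$ by the other output. An instance audited with label $j$ still has
$c_\tau=j$, so no opening changes. This map is an involution that preserves
the transcript and flips $D$. Hence $D$ is uniform given the transcript, $C$
and $\kappa$. As $C$ enters Bob's messages only through $e$, we get
$I(C;V^*)=0$. This proves (M1) and \eqref{eq:c3}.

\emph{3) Malicious Bob.} Let $\Xi_i$ be the cheater's channel output: $Y_i$
for 1-privacy and $(Y_i,Z_i)$ for 2-privacy. The \emph{weight} of position $i$
is the entropy of $X_i$ given the observed value of $\Xi_i$. The weight $u(A)$
of a set is the sum over its positions. The weights are i.i.d.\ and bounded,
with mean $\mu=\epsilon H_*>0$.

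Before her verdict in Step 5, Alice's public messages do not use $X$. So the
$X_i$ remain independent, with their posterior laws, given $\Xi$ and the coins
used in the public discussion. There are finitely many posterior laws.
Therefore a guess of $X_A$, for any set $A$ chosen before the verdict, is
right with probability at most $2^{-\Omega(u(A))}$.

\emph{The commitments.} By Hoeffding's inequality, except with negligible
probability every group has weight at least $\mu k/2$ and the main batch has
weight at least $(\mu-\delta)N$. In a small batch, the strings that select
weight below $\mu k/4$ then form a negligible fraction. By Lemma~\ref{lem:ih},
except with negligible probability the heavier output of every commitment has
weight at least $\mu k/4$. Define the committed bit by taking $\iota$ to be
the index of the lighter output, with ties resolved in favour of $0$. This
defines sets $G^*_\tau\subseteq[M]$ before Step 3.

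\emph{The audit.} Call $\tau$ \emph{$j$-valid} if $G^*_\tau=L_{\tau,j}$ and
these blocks have total weight at most $k$. To pass the audit with label $j$
on an instance that is not $j$-valid, Bob must guess a set of weight
$\Omega(k)$. He succeeds with negligible probability.

Suppose that, for each $j$, more than $\delta t$ instances are not $j$-valid.
Let $\mathcal G_j$ consist of the strings that select at most $\delta k/2$
such instances. It is fixed before Step 5, and has negligible density by
Hoeffding's inequality. Passing without a successful guess requires
$v_0\in\mathcal G_0$ and $v_1\in\mathcal G_1$. By Lemma~\ref{lem:ih}, applied
to $\mathcal G_0\cup\mathcal G_1$, this has negligible probability. Let $D^*$
be a value of $j$ with the most $j$-valid instances. We conclude that, except
with negligible probability, either Alice aborts or all but $\delta t$
instances are $D^*$-valid.

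\emph{The weight of the bad set.} Let $\mathcal T$ be the set of instances in
which $G^*_\tau$ has size $s$ and weight at most $k$. It is fixed before the
$\phi_\tau$ are drawn. Write $u_\tau(G)$ for the weight of the blocks $G$ of
instance $\tau$. By \eqref{eq:phi} and Hoeffding's inequality, except with
negligible probability we have, for both signs,
\[
\sum_{\tau\in\mathcal T}
u_\tau\big(\phi_\tau^{\pm1}(G^*_\tau)\setminus G^*_\tau\big)
\ge\frac{\gamma}{M-s}\sum_{\tau\in\mathcal T}\big(u_\tau([M])-k\big)-\delta N.
\]
Every $D^*$-valid instance lies in $\mathcal T$. For such an instance, and the
sign determined by $D^*$, the set on the left is
$L_{\tau,\bar D^*}\setminus L_{\tau,D^*}$. The invalid and the omitted
instances have total weight $O(\delta)n$, and $tk=o(n)$. So, unless Alice
aborts, the set $B=A_{\bar D^*}\setminus A_{D^*}$ satisfies
\[
u(B)\ge\big(gH_*-O(\delta)\big)n\ge m+\delta n
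\]
except with negligible probability.

\emph{The hidden key.} Condition on $\Xi$ and on the coins used in Steps 2--6,
which determine $B$ and $D^*$. Condition also on $f_{D^*}$ and on the symbols
outside $B$. This fixes Alice's verdict, $e$, $\kappa$ and $\Lambda_{D^*}$,
while $X_B$ keeps its posterior law. By Lemma~\ref{lem:hash} in
Appendix~\ref{app:hash}, $\Lambda_{\bar D^*}$ is negligibly far from uniform
given $f_{\bar D^*}$. So (M2) holds with $C^*=D^*\oplus e\oplus\kappa$, where
we put $C^*=0$ after an abort. For an honest Bob, $G^*_\tau=G_\tau$, $D^*=D$
and $C^*=C$ except with negligible probability. This gives \eqref{eq:c2}.

\emph{4) Eve.} Let both users be honest. Reveal to Eve Bob's erasure pattern,
the coins of Steps 2--5, and the symbols of the commitment batches and audited
instances. Given all this and $Z$, the other symbols are independent. The sets
$A_j$ depend only on the erasure pattern and the coins. Except with negligible
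probability, at most $2\delta N$ received positions of the main batch lie
outside the blocks $G_\tau$. So, up to $O(\delta)n$ positions, $A_D$ consists
of $(1-\epsilon)n$ received positions, and $A_{\bar D}$ consists of
$(1-\epsilon-g)n$ of these together with $gn$ erased positions.

By Hoeffding's inequality and \eqref{eq:rate}, except with negligible
probability Eve's posterior entropies of $X_{A_0}$, $X_{A_1}$ and
$X_{A_0\cup A_1}$ exceed $m$, $m$ and $2m$, respectively, by $\delta n$.
Likewise, the $k$ symbols that define $\kappa$ have posterior entropy at least
$kH_1/2$. By Lemma~\ref{lem:hash}, $(\Lambda_0,\Lambda_1,\kappa)$ is
negligibly far from uniform given this information and the announced
functions. The inputs $K_0,K_1,C$ appear in $F$ only under these one-time
pads, so \eqref{eq:c4} holds.
\end{IEEEproof}

\subsection{The rates in Theorems \ref{thm:ind} and \ref{thm:1p}}

For Theorem~\ref{thm:ind}, put $H_0=H_1$ and $g=\min\{\epsilon,1-\epsilon\}$
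in \eqref{eq:rate}, and optimize over $p$.

For Theorem~\ref{thm:1p}, take $p$ uniform. The bound in \eqref{eq:rate}
becomes
\[
r\min\{g,\ a,\ a-(\alpha-\beta)g,\ (a+\beta g)/2\}.
\]
If $\beta\ge\alpha$, the choice $g=\min\{\epsilon,1-\epsilon\}$ gives $rR^*$.
If $\beta<\alpha$, let $g_0=a/(2\alpha-\beta)\le1-\epsilon$. The last two
terms both equal $\alpha g_0$ at $g=g_0$, and the last is the smaller for
$g<g_0$. So $g=\min\{g_0,\epsilon\}$ gives at least $rR^*$.

\section{Proof of Converse}\label{sec:conv}

It suffices to consider honest-but-curious users. Fix protocols achieving a
rate $R$, and put $U=(K_0,K_1,X,F)$. In this section $P_c,H_c,I_c$ denote
probability, entropy and information given $C=c$. Summing over each user's
private randomness gives the usual factorization
\begin{equation}\label{eq:fact}
P_c(u,y,z)=\mathsf A(u)\,\mathsf B_c(y,f)\prod_{i=1}^n p(y_i,z_i|x_i).
\end{equation}
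The functions $\mathsf A,\mathsf B_c$ depend on the protocol but not on the
channel. Similarly, Bob's randomness is independent of $U$ given $(Y,F,C)$.
Fano's inequality and the secrecy conditions therefore give
\begin{equation}\label{eq:basic}
H_c(K_c|Y,F)=o(n),\qquad H_0(K_1|Y,F)\ge m-o(n),\qquad
H_0(K_0,K_1|V_E)\ge2m-o(n).
\end{equation}
Under 2-privacy the middle bound holds with $V_E$ in place of $F$.

By \eqref{eq:c3} and Pinsker's inequality, the laws of $U$ under $P_0$ and
$P_1$ are within $o(1)$ in total variation. Under 2-privacy so are the laws of
$(U,Z)$. We will often use that an $o(1)$ change in total variation alters the
conditional entropy of an $O(n)$-bit variable by $o(n)$.

We also need the secret key bound of \cite{AC93}, valid for every memoryless
broadcast channel:
\begin{equation}\label{eq:sk}
I_c(U;Y|V_E)\le\sum_i I_c(X_i;Y_i|Z_i).
\end{equation}
Indeed, the information between the users' current views given Eve's starts at
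zero. A public message does not increase it, and the $i$th channel use adds at
most $I_c(X_i;Y_i|Z_i)$.

\subsection{Independent wiretap}

We follow the argument of \cite[Section IV]{MDPD14}. By \eqref{eq:fact}, the
strings are independent of $Y$ given $(X,F)$, so $H_c(K_c|X,F)=o(n)$. Since
the two laws of $U$ are close, $H_0(K_0,K_1|X,F)=o(n)$. Combining this with
\eqref{eq:basic} and \eqref{eq:sk} gives, up to $o(n)$,
\begin{equation}\label{eq:std}
m\le\sum_iH_0(X_i|Y_i),\qquad 2m\le\sum_iH_0(X_i|Z_i),\qquad
m\le\sum_iI_0(X_i;Y_i|Z_i).
\end{equation}
Under 2-privacy we also have $m\le\sum_iH_0(X_i|Y_i,Z_i)+o(n)$. When
$W_0=W_1$, the four summands equal $\epsilon H_0(X_i)$, $H_0(X_i|Z_i)$,
$(1-\epsilon)H_0(X_i|Z_i)$ and $\epsilon H_0(X_i|Z_i)$. Each is concave in the
input law. Taking $p$ to be the average law of the $X_i$ completes the proof
of Theorem~\ref{thm:ind}.

\subsection{Correlated erasures: 1-privacy}

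Let $S$ and $T$ be the sets of positions received by Bob and Eve, so that
$Y=(S,X_S)$ and $Z=(T,X_T)$. By \eqref{eq:fact}, given $(U,Y)$ the positions
are erased for Eve independently, with probability $\alpha$ on $S$ and $\beta$
elsewhere. From \eqref{eq:std} we recover the bound
$R\le r\min\{\epsilon,a,(a+d)/2\}$ of \cite{PKL}, which is $rR^*$ if
$\beta\ge\alpha$.

\begin{lemma}\label{lem:1p}
If $\beta<\alpha$, then
\[
C_{1P}\le\min\Big\{\frac{r(\alpha+\beta)(1-\epsilon)}{2},\ \
\frac{r\alpha a}{2\alpha-\beta}+h(\epsilon)\Big\}.
\]
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:basic} and \eqref{eq:sk},
\begin{equation}\label{eq:split}
2m\le I_0(U;Y|V_E)+H_0(K_0,K_1|Y,V_E)+o(n)
\le nra+H_0(K_1|Y,V_E)+o(n).
\end{equation}
Form $\tilde T$ from $T\setminus S$ by adding each element of $S$
independently with probability $1-\beta$. Then
$\tilde Z=(\tilde T,X_{\tilde T})$ can be generated from $(Y,Z)$. Moreover,
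$\tilde T$ is independent of $(U,Y,C)$, so $\tilde Z$ is distributed as the
output of an independent wiretap with erasure probability $\beta$. Using
\eqref{eq:sk} for that wiretap,
\begin{align*}
H_0(K_1|Y,V_E)\le H_0(K_1|\tilde Z,F)&=H_1(K_1|\tilde Z,F)+o(n)\\
&\le I_1(U;Y|\tilde Z,F)+o(n)\le nr\beta(1-\epsilon)+o(n).
\end{align*}
With \eqref{eq:split}, this is the first bound.

For the second bound we introduce a second Bob, who wants the other string.
Draw $(U,Y')$ from the law of $(U,Y)$ under $P_1$, with $Y'=(S',X_{S'})$. Then
draw $(Y,Z)$ from $P_0(\cdot|U)$, using fresh channel outputs if $P_0(U)=0$.
The law of $(U,Y,Z)$ is within $o(1)$ of $P_0$. Also $H(K_1|Y',F)=o(n)$,
$H(S')=nh(\epsilon)$ and $\E|S'|=(1-\epsilon)n$. Write
$\E|S'\setminus S|=gn$. Given $(S,S')$, the set $T$ still has its channel law,
so
\[
\E|S'\setminus T|=n\big(a-(\alpha-\beta)g\big),\qquad
\E|S'\setminus(S\cup T)|=n\beta g.
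\]
To describe $Y'$ to an observer, it is enough to give $S'$ and the symbols of
$X_{S'}$ that the observer lacks. Hence, by \eqref{eq:basic} and
\eqref{eq:split}, up to $o(n)$,
\begin{align*}
m&\le H(Y'|Z)\le nh(\epsilon)+nr\big(a-(\alpha-\beta)g\big),\\
2m&\le nra+H(Y'|Y,Z)\le nh(\epsilon)+nr(a+\beta g).
\end{align*}
Adding these with weights $\beta$ and $\alpha-\beta$ eliminates $g$, and gives
$(2\alpha-\beta)R\le\alpha(ra+h(\epsilon))$.
\end{IEEEproof}

With $x=\beta/\alpha$, the first bound of the lemma is $(1+x)(2-x)/2\le9/8$
times $r\alpha a/(2\alpha-\beta)$. Theorem~\ref{thm:1p} follows.

\subsection{Correlated erasures: 2-privacy}

Let $r=1$ and $\alpha\ne\beta$. Put $V=(U,T)$, which is equivalent to $(U,Z)$
and determines $V_E$. We again use two Bobs, but now they share both Alice and
Eve. Draw $(V,Y')$ from the law of $(V,Y)$ under $P_1$. Then draw $Y$ from
$P_0(\cdot|V)$, with $S=\emptyset$ if $P_0(V)=0$. The law of $(V,Y)$ is within
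$o(1)$ of $P_0$, and $Y,Y'$ are independent given $V$. So \eqref{eq:basic}
yields
\begin{equation}\label{eq:twin}
m-o(n)\le I(V;Y'|Y,V_E)=I(V;Y'|V_E)-I(Y;Y'|V_E).
\end{equation}
Let $P(S,T)$ be the law of the two erasure patterns. Suppressing the
dependence on $(F,T)$, define for $x\in\{0,1\}^n$ and an output $y'$ with
received set $S'$
\begin{equation}\label{eq:q}
\pi(x)=\sum_{J\subseteq[n]}P(J,T)\,\mathsf B_1((J,x_J),F),\qquad
q(y'|x)=\frac{P(S',T)\,\mathsf B_1(y',F)}{\pi(x)}\,
\mathbf 1\{y'=(S',x_{S'})\},
\end{equation}
with $q=0$ where $\pi=0$. By \eqref{eq:fact}, $P_1(V)=\mathsf A(U)\pi(X)$, and
$Y'$ has law $q(\cdot|X)$ given $V$.

The next lemma is the only place where correlation is used. It says that, from
the viewpoint of Alice and Eve, each position is as likely to have reached one
Bob as the other. This rules out the good and bad sets of
Section~\ref{sec:ach}.

\begin{lemma}\label{lem:local}
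Let $\theta_i=P[i\in S|V]$ and $\theta'_i=P[i\in S'|V]$. Then
$\max_i\E|\theta_i-\theta'_i|\to0$.
\end{lemma}

\begin{IEEEproof}
Fix $i$. For each value $w$ of $(U,T\setminus\{i\})$, \eqref{eq:fact} gives
\[
P_c(w,\,i\notin T)=\beta P_c(w)+(\alpha-\beta)P_c(w,\,i\in S).
\]
Solve for the last probability and compare $c=0$ with $c=1$. The two laws of
$(U,T\setminus\{i\},\mathbf 1\{i\in S\})$ then differ by at most
$O(1/|\alpha-\beta|)$ times the distance between the two laws of $V$. This is
$o(1)$ uniformly in $i$. Under both laws, $\mathbf 1\{i\in T\}$ is generated
from $\mathbf 1\{i\in S\}$ by the same kernel. So the two laws of
$(V,\mathbf 1\{i\in S\})$ are also within $o(1)$, and the claim follows.
\end{IEEEproof}

\begin{lemma}\label{lem:d}
$C_{2P}\le d-d^4/(2(a+d)^3)$.
\end{lemma}

\begin{IEEEproof}
Let $Q=[n]\setminus(S\cup T)$, $O=Q\setminus S'$ and $\omega=d^2/(a+d)^2$.
Then $\E|Q|=nd+o(n)$. We have $P[i\notin T]=a+d$ and
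$\E[\mathbf 1\{i\notin T\}(1-\theta'_i)]=d$. By Lemma~\ref{lem:local} and the
Cauchy--Schwarz inequality,
\begin{equation}\label{eq:O}
\E|O|=\sum_i\E\big[\mathbf 1\{i\notin T\}(1-\theta_i)(1-\theta_i')\big]
\ge n(a+d)\omega-o(n).
\end{equation}
Thus many symbols are missed by Eve and by both Bobs. The pattern $S'$ can
still carry information about these symbols, and we must bound it.

Let $X^J$ be $X$ with the bits in $J$ flipped. The subprobability
$\bar q=2^{-|Q|}\sum_{J\subseteq Q}q(\cdot|X^J)$ is a function of $(Y,V_E)$.
The string $X^J$ agrees with $Y'$ exactly when $J\subseteq O$, and then
$\pi(X^J)>0$. Therefore
\begin{equation}\label{eq:var}
I(V;Y'|Y,V_E)\le\E\log\frac{q(Y'|X)}{\bar q(Y')}=\E|Q|-\E\log\Sigma_1,
\qquad \Sigma_1=\sum_{J\subseteq O}\frac{\pi(X)}{\pi(X^J)}.
\end{equation}
Define also
\[
\Sigma_2=\sum_{J\subseteq[n]\setminus T}
\frac{\omega^{2|J|}}{(1+\omega^2)^{n-|T|}}\cdot\frac{\pi(X^J)}{\pi(X)}.
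\]
Consider the memoryless channel in which each bit erased for Eve is flipped
with probability $\omega^2/(1+\omega^2)$ on its way to Bob. In $\E\Sigma_2$,
the denominator $\pi(X)$ cancels against $P_1(V)=\mathsf A(U)\pi(X)$. What
remains is at most the total mass of \eqref{eq:fact} for this modified
channel. So $\E\Sigma_2\le1$, and $\E\log\Sigma_2\le0$.

By the Cauchy--Schwarz inequality,
\[
\Sigma_1\Sigma_2\ge
\frac{\big(\sum_{J\subseteq O}\omega^{|J|}\big)^2}{(1+\omega^2)^{n-|T|}}
=\frac{(1+\omega)^{2|O|}}{(1+\omega^2)^{n-|T|}}.
\]
Together with \eqref{eq:twin}, \eqref{eq:O} and \eqref{eq:var}, this gives
\[
R\le d-(a+d)\big[2\omega\log(1+\omega)-\log(1+\omega^2)\big].
\]
Since $\log(1+\omega)\ge\omega$ and $\log(1+\omega^2)\le3\omega^2/2$, the
bracket is at least $\omega^2/2$.
\end{IEEEproof}

For the other bound, we show that the two Bobs cannot be nearly independent
unless the second learns almost nothing. The proof is in
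Appendix~\ref{app:pin}.

\begin{lemma}\label{lem:pin}
Let $0<\lambda<1/4$, $\eta=\lambda^3$ and
$\sigma=\eta(1+32/\eta^2)^{-4/\eta^2}$. For all large $n$, if
$I(Y;Y'|V_E)\le\sigma n$, then
$I(V;Y'|V_E)\le n\big(3\lambda+2h(2\lambda)\big)$.
\end{lemma}

Let $\lambda\in(0,1/4)$ solve $3\lambda+2h(2\lambda)=a/2$, and put
$\Delta(a)=\sigma$. This is positive, continuous in $a$, and at most $a/2$. By
\eqref{eq:sk}, $I(V;Y'|V_E)\le na$. So the right side of \eqref{eq:twin} is at
most $na/2$ if $I(Y;Y'|V_E)\le\sigma n$, and at most $n(a-\sigma)$ otherwise.
Hence $C_{2P}\le a-\Delta(a)$. With Lemma~\ref{lem:d}, this proves
Theorem~\ref{thm:2p}.

\appendices

\section{Proof of Lemma~\ref{lem:pin}}\label{app:pin}

We remove correlations by conditioning on a few coordinates, a device used for
instance in \cite{RT}, and we repeat this until a variance becomes small.

Let $y_i=(\mathbf 1\{Y_i=0\},\mathbf 1\{Y_i=1\})\in\mathbb R^2$, define $y_i'$
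likewise, and put $\xi_i=\E[y_i'|V]$. The coordinate of $\xi_i$ indexed by
$X_i$ is $\theta_i'$, and the other is zero. By Lemma~\ref{lem:local},
$\E\|\E[y_i|V]-\xi_i\|=o(1)$ uniformly in $i$.

Let $\Omega$ be a finite random variable that is independent of $(Y,Y')$ given
$V$. Put $\Gamma=(V_E,\Omega)$, $\hat\xi_i=\E[\xi_i|\Gamma]$, and
\[
\operatorname{var}(\Omega)=\frac1n\sum_i\E\|\xi_i-\hat\xi_i\|^2\le1,\qquad
\operatorname{cost}(\Omega)=\sigma n+H(\Omega)\ge I(Y;Y'|\Gamma).
\]

\emph{Reducing the variance.} Suppose $\operatorname{var}(\Omega)>\eta$.
Starting from $J=\emptyset$, keep adding to $J$ an index $i$ with
$I(Y_i;Y'|\Gamma,Y_J)>\eta^2/16$, until there is none. By the chain rule,
$|J|\le16\operatorname{cost}(\Omega)/\eta^2$. Let $\mu_i=\E[y_i|\Gamma,Y_J]$.
Since $\langle y_i,y_i'\rangle\in\{0,1\}$, Pinsker's inequality gives
$\E\langle y_i-\mu_i,y_i'\rangle\le\eta/4$. Also
$\E\langle y_i-\mu_i,\hat\xi_i\rangle=0$. By conditional independence given
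$V$,
\[
\E\langle y_i,y_i'-\hat\xi_i\rangle
=\E\langle\E[y_i|V],\xi_i-\hat\xi_i\rangle
=\E\|\xi_i-\hat\xi_i\|^2+o(1),
\]
where the error is uniform in $i$ and $\Omega$. Put
$\xi_i^+=\E[\xi_i|\Gamma,Y_J]=\E[y_i'|\Gamma,Y_J]$. For large $n$ these three
relations give
\[
\frac1n\sum_i\E\langle\mu_i,\xi_i^+-\hat\xi_i\rangle
=\frac1n\sum_i\E\langle\mu_i,y_i'-\hat\xi_i\rangle\ge\frac\eta2.
\]
As $\|\mu_i\|\le1$, it follows that
$\frac1n\sum_i\E\|\xi_i^+-\hat\xi_i\|^2\ge\eta^2/4$.

Draw a fresh copy $\tilde Y$ of $Y$ given $V$, and replace $\Omega$ by
$(\Omega,\tilde Y_J)$. The triple $(V,\Omega,\tilde Y_J)$ has the same law as
$(V,\Omega,Y_J)$. So, by orthogonality of conditional expectations, the
variance falls by at least $\eta^2/4$. Since $H(\tilde Y_J)\le2|J|$, the cost
grows by a factor of at most $1+32/\eta^2$. Starting from a constant $\Omega$,
we reach in at most $4/\eta^2$ steps an $\Omega$ with
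$\operatorname{var}(\Omega)\le\eta$ and $H(\Omega)\le\eta n$.

\emph{Using the small variance.} For this $\Omega$, let $\Psi$ be the set of
$i$ for which some coordinate of $\hat\xi_i$ is at least $\lambda$. It is a
function of $\Gamma$. For $i\in\Psi$, guess that $X_i$ is the index of such a
coordinate. A wrong guess forces $\|\xi_i-\hat\xi_i\|\ge\lambda$. So the
expected number of errors is at most $\eta n/\lambda^2=\lambda n$, and
$H(X_\Psi|\Gamma)\le nh(\lambda)$. For $i\notin\Psi$ we have
$P[Y_i'\ne\bot|\Gamma]<2\lambda$, so
$H(Y'_{\Psi^c}|\Gamma)\le n(h(2\lambda)+2\lambda)$.

Finally, by \eqref{eq:q}, the law of $Y'$ given $(V,\Omega,Y'_{\Psi^c})$
depends only on $(\Gamma,X_\Psi,Y'_{\Psi^c})$, because $\pi(X)$ cancels on
conditioning. Hence
\[
I(V;Y'|V_E)\le H(\Omega)+H(X_\Psi|\Gamma)+H(Y'_{\Psi^c}|\Gamma)
\le n\big(3\lambda+2h(2\lambda)\big).
\]

\section{A Hashing Lemma}\label{app:hash}

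The following is a form of the leftover hash lemma for two overlapping inputs;
compare the distributed version in \cite{Wull}.

\begin{lemma}\label{lem:hash}
Fix $\delta>0$ and a finite family of laws on $\mathcal X$. Let
$X_1,\dots,X_\nu$ be independent, with laws from this family. Let
$A_0,A_1\subseteq[\nu]$, and let $f_0,f_1$ be independent uniformly random
functions into $\{0,1\}^m$.
\begin{enumerate}
\item If $H(X_{A_0})\ge m+\delta\nu$, then $f_0(X_{A_0})$ is within
$2^{-\Omega(\nu)}$ of uniform in total variation, on average over $f_0$.
\item If also $H(X_{A_1})\ge m+\delta\nu$ and
$H(X_{A_0\cup A_1})\ge2m+\delta\nu$, the same holds for the pair
$(f_0(X_{A_0}),f_1(X_{A_1}))$, on average over $f_0,f_1$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
We prove the second claim; the first is the same argument with one set.
Restrict the law of $X$ to those $x$ for which
$P(x_{A_j})\le2^{-m-\delta\nu/2}$ for $j=0,1$ and
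$P(x_{A_0\cup A_1})\le2^{-2m-\delta\nu/2}$. By Hoeffding's inequality, the
remaining mass is $\rho=1-2^{-\Omega(\nu)}$. Let $P_f$ be the image of the
restricted measure under the two functions. Two inputs collide with
probability $2^{-2m}$, $2^{-m}$ or $1$, according as they agree on neither,
one or both of $A_0,A_1$. Therefore
\[
\E\sum_yP_f(y)^2\le2^{-2m}\big(\rho^2+3\cdot2^{-\delta\nu/2}\big).
\]
By the Cauchy--Schwarz inequality,
$\E\sum_y|P_f(y)-\rho2^{-2m}|\le\sqrt3\cdot2^{-\delta\nu/4}$.
\end{IEEEproof}

\end{document}
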